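# Feedback Arc Set Decompositions in Oriented Graphs of Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathrm{fasd}(D)$ be the maximum number of pairwise disjoint feedback arc sets (FASs) of a digraph $D$, and let $g(D)$ be its directed girth. Woodall conjectured that $\mathrm{fasd}(D)=g(D)$ for planar $D$, and Cornuéjols, Liu and Ravi proved that $\mathrm{fasd}(D)\ge\lfloor g(D)/6\rfloor$ in this case. We show that no bound tending to infinity with $g(D)$ extends to all proper minor-closed classes. We prove the following.

(i) For every $g\ge 3$ there is an oriented graph of treewidth at most 14 and directed girth $g$ without three pairwise disjoint FASs. It nevertheless has $g$ FASs that use each arc at most twice.

(ii) For every fixed treewidth, large girth forces arbitrarily many FASs that use each arc a bounded number of times. This number must tend to infinity with the treewidth.

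(iii) Every oriented graph of treewidth at most 3 satisfies $\mathrm{fasd}(D)\ge g(D)/2$. No linear bound holds for treewidth 4.

## 1 Introduction

A set $F$ of arcs of a digraph $D$ is a *feedback arc set* (FAS) if $D-F$ is acyclic. An *orgraph* is a digraph without loops, parallel arcs or directed 2-cycles. Following Gutin, Nielsen, Yeo and Zhou [7], we write $\mathrm{fasd}(D)$ for the largest number of FASs into which $A(D)$ can be partitioned, and $g(D)$ for the length of a shortest directed cycle. Every non-acyclic orgraph satisfies $2\le \mathrm{fasd}(D)\le g(D)$. If the arcs have nonnegative weights of total $w(D)$, then $\mathrm{fas}_w(D)$ is the least weight of an FAS, and
$$\mathrm{fas}_w(D)\le w(D)/\mathrm{fasd}(D). \tag{1}$$

Woodall's conjecture [10], in its planar dual form, states that $\mathrm{fasd}(D)=g(D)$ for all planar $D$. By planar duality, a theorem of Cornuéjols, Liu and Ravi [2] gives $\mathrm{fasd}(D)\ge\lfloor g(D)/6\rfloor$ for such $D$. Lee and Wakabayashi [8] proved equality for treewidth at most 2. Gutiérrez [6] proved it for orientations of planar 3-trees, and for treewidth at most 3 when $g(D)=3$.

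For general orgraphs, large girth does not force a third FAS. This follows from a result of Donadelli and Kohayakawa [4], and by [7] it remains so for maximum degree at most 1362. These examples come from random graphs and expanders, and they work because every FAS contains more than a third of the arcs. This obstruction cannot occur for bounded treewidth and large girth (see Theorem 3). It is therefore natural to expect an approximate form of Woodall's conjecture for bounded treewidth, or even for every proper minor-closed class. We show that this expectation is false.

For $k\ge2$, let $\mathrm{fasd}_{\rm tw}(k,g)$ be the minimum of $\mathrm{fasd}(D)$ over all non-acyclic orgraphs $D$ of treewidth at most $k$ with $g(D)\ge g$.

In Section 2 we prove our main result: $\mathrm{fasd}_{\rm tw}(14,g)=2$ for every $g\ge 3$. The examples have no $K_{16}$ minor. They have a half-integral packing of FASs of value $g/2$, and so $\mathrm{fas}_w(D)\le 2w(D)/g$ for every weighting. Thus large half-integral packings do not force even three disjoint FASs, and (1) can be loose by an arbitrarily large factor.

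In Section 3 we allow FASs to overlap. A family of FASs has *congestion* at most $c$ if no arc lies in more than $c$ of its members. Let $c(k)$ be the least $c$ such that, for every $N$, all orgraphs of treewidth at most $k$ and sufficiently large girth have $N$ FASs with congestion at most $c$. We show that $c(k)\le k$ and that $c(k)\to\infty$. In particular, no fixed congestion repairs the failure for all treewidths.

In Section 4 we show that $\mathrm{fasd}_{\rm tw}(k,g)$ is linear in $g$ exactly when $k\le3$. Section 5 lists open problems. We do not settle Woodall's conjecture itself, as our counterexamples are non-planar. Table 1 summarizes the results.

| treewidth | lower bound | upper bound |
|---|---|---|
| $k=2$ | $g$ ([8]) | $g$ |
| $k=3$ | $\lceil g/2\rceil$ (Theorem 4) | $3g/4+3/2$ for even $g$ ([7]) |
| $4\le k\le 13$ | $2$ | $4\lceil\sqrt g\,\rceil-1$ (Theorem 5) |
| $k\ge14$ | $2$ | $2$ (Theorem 1) |

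*Table 1: Bounds on $\mathrm{fasd}_{\rm tw}(k,g)$. The upper bound for $k=3$ comes from the digraphs $D_g$ of [7], which are orientations of subdivisions of $K_{3,3}$.*

We end this section with **terminology and notation**. Paths, cycles and girth in digraphs are directed, and acyclic digraphs have infinite girth. We put $[n]=\{1,\dots,n\}$. The treewidth $\mathrm{tw}(D)$ is that of the underlying graph. We use the following standard facts (see [3]).

- Every clique lies in a bag of every tree-decomposition.
- Gluing two graphs of treewidth at most $k$ along a clique gives a graph of treewidth at most $k$.
- A graph of treewidth at most $k$ is a spanning subgraph of a chordal graph with a vertex ordering in which the earlier neighbors of each vertex form a clique of size at most $k$.

Given orderings $\sigma_1,\sigma_2,\dots$ of $V(D)$, we write $u<_i v$ if $u$ precedes $v$ in $\sigma_i$. An arc $uv$ is *forward* in $\sigma_i$ if $u<_iv$, and *backward* otherwise. As in [7], we work with orderings in place of FASs.

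**Observation 1.** *A digraph has $N$ FASs with congestion at most $c$ if and only if it has $N$ vertex orderings such that each arc is backward in at most $c$ of them.*

Indeed, the backward arcs of an ordering form an FAS. Conversely, if $F$ is an FAS, then all arcs that are backward in a topological ordering of $D-F$ belong to $F$. Note also that $N$ disjoint FASs can be enlarged to a partition of $A(D)$.

## 2 Proving $\mathrm{fasd}_{\rm tw}(14,g)=2$

**Theorem 1.** *For every $g\ge3$ there is an orgraph $D$ with $\mathrm{tw}(D)\le14$, $g(D)=g$ and $\mathrm{fasd}(D)=2$. Moreover, $D$ has $g$ FASs with congestion at most 2.*

**Corollary 1.** *For $k\ge14$ and $g\ge3$ we have $\mathrm{fasd}_{\rm tw}(k,g)=2$. There is no function $f$ with $f(g)\to\infty$ such that all $K_{16}$-minor-free orgraphs satisfy $\mathrm{fasd}(D)\ge f(g(D))$.*

The first subsection gives a construction and uses it to force a certain configuration in any three orderings. The second uses this configuration to prove the theorem.

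### 2.1 Preliminary Results

Fix $g\ge3$. A *$j$-flag* of an orgraph is a sequence $Q=(t_j,\dots,t_1,t_0)$ of distinct vertices such that $t_pt_q$ is an arc whenever $p>q$. We call $t_j$ its *source* and $t_0$ its *sink*. For $I\subseteq\{0,\dots,j\}$, put $Q[I]=\{t_i:i\in I\}$.

Let $H$ be an orgraph containing a $j$-flag. Let $T,Z\subseteq\{0,\dots,j\}$, and let $R$ be $\emptyset$ or $\{0\}$, with $T\cap R=\emptyset$. We define a digraph $\mathrm{Ch}_j(H;T,R,Z)$ from a rooted tree of disjoint copies of $H$.

1. There is one copy at level $0$, called the *root*.
2. For each copy at a level $\ell<g$ and each $j$-flag $Q$ in it, there is a new copy at level $\ell+1$, called the *child at $Q$*. We add all arcs from $Q[T]$ to this child (*down arcs*) and all arcs from this child to $Q[R]$ (*up arcs*).
3. Each copy at level $g$ descends from the child at a unique flag $Q_0$ of the root. We add all arcs from this copy to $Q_0[Z]$ (*closing arcs*).

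Attaching a fresh copy at every possible site is a familiar device from constructions with large girth and large chromatic or dichromatic number; see, for example, [9] and the augmented trees of [1]. The new feature is the use of up arcs, which together with the flags will force many down arcs to be forward.

**Lemma 1.** *Let $D=\mathrm{Ch}_j(H;T,R,Z)$, where $g(H)\ge g$. Then:*

*(a) $D$ is an orgraph with $g(D)\ge g$.*

*(b) $\mathrm{tw}(D)\le \mathrm{tw}(H)+|T|+|R|+|Z|$.*

*(c) If $H$ has $g$ pairwise disjoint FASs, then $D$ has $g$ FASs with congestion at most $1+|R|$.*

*Proof.* (a) The construction creates no loops or parallel arcs, so it suffices to bound the length of a cycle $C$ of $D$.

Only down arcs increase the level, and they increase it by one. So if $C$ contains a closing arc, then for every $i\in[g]$ it contains a down arc entering level $i$. Hence $|C|>g$.

Now suppose that $C$ has no closing arc. All other arcs between distinct copies join a parent and a child, so $C$ meets a unique copy $H'$ of least level. Whenever $C$ leaves $H'$, it does so along a down arc $tu$ into the child at some flag $Q$. It then returns along an up arc from the same child to the sink $t_0$ of $Q$. In this situation $R=\{0\}$, so $t\ne t_0$ and $tt_0$ is an arc of $H'$. Replacing each such detour by the arc $tt_0$ gives a cycle $C'$ of $H'$. Thus $|C|\ge|C'|\ge g$.

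(b) Take an optimal tree-decomposition of each copy. Consider the child at a flag $Q$, and let $Q_0$ be the flag of the root from which it descends. Add $Q[T\cup R]\cup Q_0[Z]$ to all its bags. Join one of its bags to a bag of the parent that contains the clique $Q$. That bag of the parent also contains $Q_0[Z]$: either $Q=Q_0$, or this set was added to it. The result is a tree-decomposition of $D$ of the required width.

(c) Let $F_1,\dots,F_g$ be disjoint FASs of $H$. Let $F_i^*$ consist of the following arcs:

- the arcs of $F_i$ in every copy;
- all down arcs entering level $i$;
- if $R=\{0\}$, each down arc $tu$ into the child at a flag with sink $t_0$ for which $tt_0$ belongs to the parent's copy of $F_i$.

Each arc lies in at most $1+|R|$ of these sets. A cycle with a closing arc contains a down arc entering level $i$, so it meets $F_i^*$. For any other cycle $C$, the cycle $C'$ from (a) contains an arc of $F_i$. Either this arc lies on $C$, or it replaced a detour whose first arc is in $F_i^*$. So each $F_i^*$ is an FAS. ∎

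Let $H_1$ be the cycle of length $g$. For $j=1,2$, put
$$H_{j+1}=\mathrm{Ch}_j\big(H_j;\{0\},\emptyset,\{0,\dots,j\}\big).$$
A $j$-flag $(t_j,\dots,t_0)$ is *inverted* by orderings $\sigma_1,\dots,\sigma_j$ if $t_0<_it_i$ for every $i\in[j]$. The next lemma shows in particular that each $H_j$ contains a $j$-flag, so the definition makes sense.

**Lemma 2.** *For $j\in[3]$, any $j$ orderings of $V(H_j)$ invert some $j$-flag of $H_j$.*

*Proof.* Every cycle has a backward arc in every ordering, which proves the case $j=1$.

Let $\sigma_1,\dots,\sigma_{j+1}$ be orderings of $V(H_{j+1})$. By induction, every copy of $H_j$ contains a $j$-flag inverted by $\sigma_1,\dots,\sigma_j$. Choose such a flag $Q_0$ in the root, then such a flag $Q_1$ in the child at $Q_0$, and so on up to $Q_g$.

Let $x_\ell$ be the sink of $Q_\ell$, with indices modulo $g+1$. There are arcs from $x_\ell$ to all vertices of $Q_{\ell+1}$: down arcs if $\ell<g$, and closing arcs if $\ell=g$. In particular, $x_0x_1\dots x_gx_0$ is a cycle, so some arc $x_\ell x_{\ell+1}$ is backward in $\sigma_{j+1}$. Adding $x_\ell$ to $Q_{\ell+1}$ as a new source gives an inverted $(j+1)$-flag. ∎

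### 2.2 Main theorem

We now take copies of $H_3$ and place each child between the sink of a 3-flag and its other three vertices. If the flag is inverted, the whole child must follow the source of the flag in two of the three orderings. Repeating this along a branch of the tree contradicts a closing arc.

*Proof of Theorem 1.* Let
$$D=\mathrm{Ch}_3\big(H_3;\{1,2,3\},\{0\},\{3\}\big).$$
Since $\mathrm{tw}(H_1)=2$, Lemma 1(b) gives $\mathrm{tw}(H_2)\le5$, $\mathrm{tw}(H_3)\le9$ and $\mathrm{tw}(D)\le14$. By Lemma 1(a), and since $D$ contains $H_1$, we have $g(D)=g$. By Lemma 1(c), both $H_2$ and $H_3$ have $g$ disjoint FASs, and so $D$ has $g$ FASs with congestion at most 2.

Suppose that $\mathrm{fasd}(D)\ge3$. By Observation 1, there are orderings $\sigma_1,\sigma_2,\sigma_3$ such that each arc is backward in at most one of them. Let $Q=(t_3,t_2,t_1,t_0)$ be an inverted 3-flag in a copy of $H_3$ at a level less than $g$.

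**Claim A:** $t_3<_it_p$ for all $i,p\in\{1,2\}$.

*Proof of Claim A.* The arc $t_pt_0$ is backward in $\sigma_p$, so it is forward in $\sigma_3$. Hence $t_p<_3t_0<_3t_3$. Thus $t_3t_p$ is backward in $\sigma_3$, and so it is forward in $\sigma_1$ and $\sigma_2$. ◇

**Claim B:** Every vertex $u$ of the child at $Q$ satisfies $t_3<_1u$ and $t_3<_2u$.

*Proof of Claim B.* Suppose that $u<_it_3$, where $\{i,p\}=\{1,2\}$. By Claim A, we have $u<_it_3<_it_p$. So both down arcs $t_3u$ and $t_pu$ are backward in $\sigma_i$. It follows that $t_3u$ is forward in $\sigma_3$ and $t_pu$ is forward in $\sigma_p$. Since $Q$ is inverted,
$$t_0<_3t_3<_3u\qquad\text{and}\qquad t_0<_pt_p<_pu.$$
So the up arc $ut_0$ is backward in both $\sigma_3$ and $\sigma_p$, a contradiction. ◇

By Lemma 2, we can choose inverted 3-flags $Q_0,\dots,Q_g$ such that $Q_0$ lies in the root and $Q_{\ell+1}$ lies in the child at $Q_\ell$. Let $s_\ell$ be the source of $Q_\ell$. Claim B gives
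$$s_0<_is_1<_i\dots<_is_g\qquad\text{for } i=1,2.$$
Hence the closing arc $s_gs_0$ is backward in two orderings, a contradiction. Therefore $\mathrm{fasd}(D)=2$. ∎

## 3 Lower and upper bounds on $c(k)$

Theorem 1 shows that $c(14)\ge2$. To prove that $c(k)$ is unbounded, we need a substitution operation that keeps the treewidth bounded.

**Lemma 3.** *Let $H$ and $H'$ be orgraphs of girth at least $g$, where $H'$ contains a $j$-flag. There is an orgraph $P$ with*
$$g(P)\ge g\qquad\text{and}\qquad\mathrm{tw}(P)\le\mathrm{tw}(H')+(j+1)\,\mathrm{tw}(H),$$
*whose vertex set is partitioned into copies of $H'$, and which has the following property. If one $j$-flag is selected in each copy, then there are selected flags $Q_v$, $v\in V(H)$, in distinct copies, such that $P$ contains all arcs from $Q_u$ to $Q_v$ whenever $uv\in A(H)$.*

*Proof.* Let $G$ be a chordal supergraph of the underlying graph of $H$, with an ordering $v_1,\dots,v_n$ in which the earlier neighbors of each vertex form a clique of size at most $\mathrm{tw}(H)$.

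For $i=1,\dots,n$, create a copy $H'(Q_1,\dots,Q_{i-1})$ of $H'$ for every sequence in which each $Q_\ell$ is a $j$-flag of $H'(Q_1,\dots,Q_{\ell-1})$. We say that this copy has *type* $i$. For each $\ell<i$, add all arcs from $Q_\ell$ to this copy if $v_\ell v_i\in A(H)$, and all arcs from this copy to $Q_\ell$ if $v_iv_\ell\in A(H)$. This defines $P$.

Given a selection, let $Q_1$ be the selected flag of the unique copy of type 1, let $Q_2$ be the selected flag of $H'(Q_1)$, and so on. The flags $Q_{v_i}=Q_i$ have the required property.

Map each vertex in a copy of type $i$ to $v_i$. Arcs between distinct copies are mapped to arcs of $H$. So a cycle of $P$ either lies in one copy or yields a nontrivial closed walk of $H$ that is no longer than itself. Hence $g(P)\ge g$.

Finally, consider the undirected supergraph in which each copy $H'(Q_1,\dots,Q_{i-1})$ is completely joined to the union $W$ of those $Q_\ell$ with $v_\ell v_i\in E(G)$. The earlier neighbors of $v_i$ form a clique of $G$. Therefore $W$ is a clique in this supergraph, of size at most $(j+1)\,\mathrm{tw}(H)$. Adding the copies in order of type, we build the supergraph by gluing along cliques, using pieces of treewidth at most $\mathrm{tw}(H')+(j+1)\,\mathrm{tw}(H)$. ∎

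**Theorem 2.** *For every $r\ge0$ there are integers $k_r$ and $N_r$ with the following property. For every $g\ge3$, some orgraph of treewidth at most $k_r$ and girth at least $g$ has no $N_r$ FASs with congestion at most $r$. In particular, $c(k)\to\infty$.*

*Proof.* We use Observation 1 and induction on $r$. For $r=0$, take the cycle of length $g$, with $k_0=2$ and $N_0=1$.

Let $r\ge1$, and let $H$ be the orgraph given by the induction hypothesis. Thus, for any $N_{r-1}$ orderings of $V(H)$, some arc is backward in at least $r$ of them.

Put $N_r=(r+1)(N_{r-1}+1)$. We divide any list of $N_r$ orderings into a block $B_0$ of $r+1$ orderings and blocks $B_1,\dots,B_{r+1}$ of $N_{r-1}$ orderings each. For $j\le r+1$, call a $j$-flag $(t_j,\dots,t_0)$ *rich* if, for every $i\in[j]$, the arc $t_it_0$ is backward in at least $r$ orderings of $B_i$.

Let $P_0$ be a single vertex. For $0\le j\le r$, obtain $P_{j+1}$ by applying Lemma 3 to $H$ and $H'=P_j$.

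**Claim A:** For every $j\le r+1$ and any $N_r$ orderings of $V(P_j)$, there is a rich $j$-flag in $P_j$.

*Proof of Claim A.* This is trivial for $j=0$. In $P_{j+1}$, select a rich $j$-flag in every copy of $P_j$, and take the flags $Q_v$ given by Lemma 3. Their sinks span a copy of $H$. So for some $uv\in A(H)$, the arc from the sink of $Q_u$ to the sink of $Q_v$ is backward in at least $r$ orderings of $B_{j+1}$. Adding the sink of $Q_u$ to $Q_v$ as a new source gives a rich $(j+1)$-flag. ◇

Let $I=[r+1]$ and $D=\mathrm{Ch}_{r+1}(P_{r+1};I,\{0\},I)$. By Lemmas 1 and 3, we have $g(D)\ge g$, and $\mathrm{tw}(D)$ is at most a number $k_r$ that depends only on $r$. Suppose that there are $N_r$ orderings of $V(D)$ such that each arc is backward in at most $r$ of them.

**Claim B:** If $u$ lies in the child at a rich $(r+1)$-flag $Q$, then some vertex of $Q[I]$ precedes $u$ in all orderings of $B_0$.

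*Proof of Claim B.* Write $Q=(t_{r+1},\dots,t_0)$. The up arc $ut_0$ is backward in at most $r$ orderings. So for some $i\in I$ it is forward in all orderings of $B_i$. Since $Q$ is rich, at least $r$ orderings of $B_i$ place $u$ before $t_0$ and $t_0$ before $t_i$. The down arc $t_iu$ is backward in all of these. Hence it is forward in every ordering of $B_0$. ◇

By Claim A, choose rich $(r+1)$-flags $Q_0,\dots,Q_{g-1}$ such that $Q_0$ lies in the root and each later flag lies in the child at the previous one. Let $z$ be a vertex of the child at $Q_{g-1}$. Applying Claim B $g$ times, we find $t\in Q_0[I]$ that precedes $z$ in all $r+1$ orderings of $B_0$. The closing arc $zt$ is then backward in $r+1$ orderings, a contradiction. ∎

The upper bound on $c(k)$ follows from the layering argument that Dvořák and Sereni [5] used for treedepth-fragility. We include the argument because we need its bounded-overlap form.

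Recall that a graph has *treedepth* at most $h$ if there is a rooted forest on its vertices, with at most $h$ vertices on each path from a root, such that every edge joins a vertex to one of its ancestors. In such a graph, every path has fewer than $2^h$ vertices.

**Theorem 3.** *Let $k\ge1$ and $N\ge2$. Every orgraph $D$ with $\mathrm{tw}(D)\le k$ and $g(D)\ge2^{N^k}$ has $N$ FASs with congestion at most $k$. In particular, $c(k)\le k$, and $\mathrm{fas}_w(D)\le k\,w(D)/N$ for every weighting of $D$.*

*Proof.* We show by induction on $k\ge0$ that every graph $G$ of treewidth at most $k$ has vertex sets $X_1,\dots,X_N$ such that each vertex lies in at most $k$ of them and each $G-X_i$ has treedepth at most $N^k$. This suffices: for the underlying graph of $D$, each $D-X_i$ is then acyclic, so the arcs with head in $X_i$ form an FAS.

For $k=0$, take all $X_i$ empty. Let $k\ge1$. We may assume that $G$ is connected and chordal. Let $L_0,L_1,\dots$ be the distance layers from a vertex. We use two facts about them.

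First, $G[L_j]$ has treewidth at most $k-1$. This is clear for $j=0$. For $j\ge1$, contracting the earlier layers gives a vertex adjacent to all of $L_j$.

Second, if $C$ is a connected subgraph of $G[L_{j+1}\cup L_{j+2}\cup\cdots]$, then its neighbors in $L_j$ form a clique. Otherwise, take two non-adjacent such neighbors. A shortest path between them through $C$ and a shortest path between them through the earlier layers form an induced cycle of length at least four.

Let $X_1^j,\dots,X_N^j$ be the sets given by induction for $G[L_j]$, and put
$$X_i=\bigcup_{j\equiv i\ (\mathrm{mod}\ N)}L_j\ \cup\ \bigcup_jX_i^j.$$
Each vertex lies in at most $k$ of these sets. Each component of $G-X_i$ lies within $N-1$ consecutive layers.

It remains to show that $G[L_a\cup\dots\cup L_b]-X_i$ has treedepth at most $(b-a+1)N^{k-1}$. We use induction on $b-a$. Take a forest of depth at most $N^{k-1}$ for $G[L_a]-X_i$. For each component of $G[L_{a+1}\cup\dots\cup L_b]-X_i$, its neighbors in $L_a\setminus X_i$ form a clique, so they lie on one path from a root. Attach the forest for this component below the deepest of these neighbors, if there are any. ∎

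## 4 Proving that $\mathrm{fasd}_{\rm tw}(k,g)$ is linear in $g$ exactly when $k\le3$

Two sets are *nested* if one contains the other.

**Theorem 4.** *Every non-acyclic orgraph $D$ with $\mathrm{tw}(D)\le3$ satisfies $\mathrm{fasd}(D)\ge\lceil g(D)/2\rceil$.*

*Proof.* Put $K=\lceil g(D)/2\rceil\ge2$, and let $d(u,v)$ be the distance from $u$ to $v$ in $D$. Let $G$ be a chordal supergraph of the underlying graph, with a vertex ordering in which the earlier neighbors of each vertex form a clique of size at most 3.

Call an ordered pair $(u,v)$ *short* if $uv\in E(G)$ and $d(u,v)<K$. Since $2K-2<g(D)$, the pairs $(u,v)$ and $(v,u)$ are never both short.

We insert the vertices one at a time, in the above order, into orderings $\sigma_1,\dots,\sigma_K$. To each short pair of inserted vertices we assign a set $S(u,v)\subseteq[K]$, and we maintain the following conditions.

- **(S1)** $|S(u,v)|\le d(u,v)$, and $u<_iv$ for every $i\notin S(u,v)$.
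- **(S2)** If two short pairs in a triangle of $G$ have the same first vertex or the same second vertex, then their sets are nested.
- **(S3)** If $(u,v)$, $(v,w)$ and $(u,w)$ are short, then $S(u,w)\subseteq S(u,v)\cup S(v,w)$.

Every arc of $D$ is a short pair at distance 1. So at the end, (S1) and Observation 1 give the theorem.

Let $x$ be the next vertex and let $Q$ be its set of earlier neighbors in $G$. Put
$$A=\{a\in Q:(a,x)\text{ is short}\},\qquad B=\{b\in Q:(x,b)\text{ is short}\}.$$
These sets are disjoint. If $A=\emptyset$, insert $x$ first in all orderings. If $A\neq\emptyset$ and $B=\emptyset$, insert it last in all orderings. In both cases, assign the empty set to all new short pairs. The three conditions continue to hold.

Otherwise, one of $A$ and $B$ has exactly one element. The conditions are invariant under reversing all arcs and all orderings, so we may assume that $B=\{b\}$. Let $a\in A$, and let $c$ be the third vertex of $Q$, if there is one. If $c\in A$, choose the names so that $(c,a)$ is not short. Define three sets:

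- $P=S(c,b)$ if $c$ exists and $(c,b)$ is short, and $P=[K]$ otherwise;
- $P'=S(a,c)$ if $c$ exists and $(a,c)$ is short, and $P'=[K]$ otherwise;
- $T=S(a,b)$ if $(a,b)$ is short, and $T=P\cup P'$ otherwise.

A pair in $Q$ that is not short has distance at least $K$. Hence, by (S1), we have $|T|\le d(a,b)$ and $a<_ib$ for all $i\notin T$. Likewise, if $c$ exists, then $|P|\le d(c,b)$ and $c<_ib$ for all $i\notin P$. By (S2), (S3) and the definitions, $T\subseteq P\cup P'$, and $T$ is nested with each of $P$ and $P'$.

List the elements of $T\cup P$ in four consecutive groups:
$$T\setminus P',\qquad T\cap P\cap P',\qquad T\setminus P,\qquad P\setminus T.$$
Both $T$ and $P$ are initial segments of this list, and $T\cap P'$ is a final segment of $T$. Let $R$ consist of the first $\min\{d(x,b),|T\cup P|\}$ elements of the list. Set
$$S(x,b)=R,\qquad S(a,x)=T\setminus R,\qquad\text{and, if }c\in A,\qquad S(c,x)=P\setminus R.$$
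For $i\in R$, insert $x$ last in $\sigma_i$. For $i\notin R$, insert $x$ immediately before $b$.

**Condition (S1).** This is immediate for $(x,b)$. Since $T$ and $R$ are initial segments, either $T\setminus R$ is empty or
$$|T\setminus R|=|T|-d(x,b)\le d(a,b)-d(x,b)\le d(a,x).$$
Let $i\notin T\setminus R$. If $i\in R$, then $x$ is last in $\sigma_i$. Otherwise $i\notin T$, so $a<_ib$ and hence $a<_ix$. The same argument with $P$ in place of $T$ applies to $(c,x)$ when $c\in A$.

**Condition (S2).** We consider each possible shared vertex.

- *Second vertex $b$.* The set $R$ is nested with $T$ and with $P$, since all three are initial segments.
- *Second vertex $x$.* The sets $T\setminus R$ and $P\setminus R$ are nested, since $T$ and $P$ are.
- *First vertex $a$.* We have $T\setminus R\subseteq T$. If $T\subseteq P'$, then $T\setminus R\subseteq P'$. Otherwise $P'\subseteq T$, and both $P'$ and $T\setminus R$ are final segments of $T$.
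- *First vertex $c\in A$.* We have $P\setminus R\subseteq P$, and $(c,a)$ is not short.

Since $|B|=1$, there are no other new cases.

**Condition (S3).** The only possible new triples $(u,v,w)$ are $(a,x,b)$, $(c,x,b)$ and $(a,c,x)$. The first two satisfy (S3) by the definitions. For the third, $T\subseteq P'\cup P$ gives $T\setminus R\subseteq P'\cup(P\setminus R)$.

This completes the insertion of $x$, and the proof. ∎

**Theorem 5.** *For every $L\ge2$ there is an orgraph $D$ with $\mathrm{tw}(D)\le4$, $g(D)\ge L^2$ and $\mathrm{fasd}(D)<4L$.*

*Proof.* We define orgraphs $U_j$, each with an *entry* $a$ and an *exit* $b$. Let $U_0$ be a path with $L-1$ arcs from $a$ to $b$. To form $U_{j+1}$, take $L$ copies of $U_j$, with entries $a_i$ and exits $b_i$, where indices are modulo $L$. Add new vertices $a,b$ and the arcs
$$aa_i,\qquad b_ib,\qquad b_ia_{i+1}\qquad\text{for all } i.$$
Let $D=U_L$.

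Every $(a,b)$-path in $U_j$ has at least $L-1$ arcs. A cycle of $U_{j+1}$ either lies in one copy of $U_j$ or passes through all $L$ copies from entry to exit. Hence $g(D)\ge L^2$.

The cycle $a_1b_1a_2\dots b_La_1$, together with two vertices adjacent to everything, has treewidth at most 4. Gluing along the edges $a_ib_i$ shows by induction that $U_j$, with the edge $ab$ added, has treewidth at most 4.

Suppose that the arcs of $D$ are colored with $4L$ colors so that every cycle contains all colors. For a copy $U$ of $U_j$ arising in the construction, let $S(U)$ be the set of colors that occur on every entry-to-exit path of $U$. Let $s_j$ be the maximum of $|S(U)|$ over these copies. Then $s_0\le L-1$.

Consider a copy $U$ of $U_{j+1}$, built from $U^1,\dots,U^L$. Let $S_i$ consist of $S(U^i)$ and the colors of the arcs $aa_i$, $b_ib$ and $b_ia_{i+1}$. Each color of $S(U)$ belongs to every $S_i$. Every color belongs to at least one $S_i$, since otherwise some cycle through all the $U^i$ would avoid it. Therefore
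$$4L+(L-1)|S(U)|\le\sum_{i=1}^L|S_i|\le L(s_j+3).$$
Thus $(L-1)s_{j+1}\le L(s_j-1)$. If $s_j\le L-1$, this gives $s_{j+1}<s_j$. It follows that $s_L<0$, a contradiction. ∎

## 5 Conclusion

We have shown that the number of disjoint FASs forced by girth $g$ is linear in $g$ for treewidth at most 3, is $O(\sqrt g)$ for treewidth 4, and equals 2 from treewidth 14 on. The last result rules out even a qualitative extension of Woodall's conjecture to all proper minor-closed classes. We close with some questions that remain open.

We do not expect 14 to be the smallest possible value in Theorem 1. By Theorem 4, the answer to the following problem is at least 4.

**Problem 1.** What is the least $k$ such that $\mathrm{fasd}_{\rm tw}(k,g)=2$ for all $g\ge3$?

Linear bounds hold for planar digraphs [2] and for treewidth at most 3. The orgraphs in Theorem 5 have no $K_6$ minor, so the following is the remaining case for linear bounds under an excluded complete minor.

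**Problem 2.** Is $\mathrm{fasd}(D)=\Omega(g(D))$ for $K_5$-minor-free orgraphs $D$?

Finally, our bounds leave two quantitative gaps.

**Problem 3.** Does $\mathrm{fasd}_{\rm tw}(3,g)/g$ converge, and if so, to which value in $[1/2,3/4]$?

**Problem 4.** What is the order of growth of $c(k)$?
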